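\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage{enumitem}
\usepackage[left=2.7cm,right=2.7cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{{\rm i}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\Ss}{{\mathscr S}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\loc}{{\rm loc}}

\title[Fractional magnetic ground states]{Fractional magnetic ground states\\ for polynomial and general potentials}
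\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fractional magnetic Laplacian with mid-point prescription has a subcritical ground state for every polynomial magnetic potential. For an arbitrary locally bounded potential we characterize the compactness of minimizing sequences and of the magnetic Sobolev embedding, and we show that the critical problem has a minimizer only for gradients of quadratic polynomials. The main tool is a rigidity estimate for the mid-point phase.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and results}

Let $s\in(0,1)$ and $N>2s$. The operator $-(-\Delta)^s$ generates the isotropic $2s$-stable L\'evy process in $\R^N$, and $(-\Delta)^{1/2}$ is the kinetic energy of a massless relativistic particle. One way of coupling the latter to a magnetic potential $A:\R^N\to\R^N$ is the Weyl quantization, studied by Ichinose and Tamura \cite{IT}, which leads to the \emph{mid-point phase}
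\[
\omega_A(x,y):=e^{\iu(x-y)\cdot A\left(\frac{x+y}{2}\right)}.
\]
On this basis d'Avenia and Squassina \cite{DS} introduced, for $N=3$, the operator
\[
(-\Delta)^s_Au(x)=c_{N,s}\lim_{\eps\searrow0}\int_{|x-y|>\eps}\frac{u(x)-\omega_A(x,y)u(y)}{|x-y|^{N+2s}}\,dy,
\]
where $c_{N,s}$ is the normalizing constant of $(-\Delta)^s$, and looked for ground states of
\begin{equation}\label{prob}
(-\Delta)^s_Au+u=|u|^{p-2}u\quad\text{in }\R^N,\qquad 2<p<2^*:=\frac{2N}{N-2s}.
\end{equation}
With $d\mu:=\frac12c_{N,s}|x-y|^{-N-2s}dxdy$, put
\[
[u]_{s,A}^2:=\int_{\R^{2N}}|u(x)-\omega_A(x,y)u(y)|^2d\mu,\qquad \|u\|_{s,A}^2:=\|u\|_{L^2}^2+[u]_{s,A}^2,
\]
and let $H^s_A$ be the closure of $C_c^\infty(\R^N,\C)$ for this norm. The ground state problem is
\[
\M_A:=\inf\big\{\|u\|_{s,A}^2:\ u\in H^s_A,\ \|u\|_{L^p}=1\big\}.
\]
A suitable multiple of any minimizer is a weak solution of \eqref{prob}.

For potentials with locally bounded gradient, \cite[Theorem 1.2]{DS} gives a minimizer in two cases:
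\begin{enumerate}[label=(\alph*)]
\item $A$ is linear;
\item $A$ satisfies assumption $\mathscr A$ and $\M_A<\inf_\Xi\M_{A_\Xi}$.
\end{enumerate}
Assumption $\mathscr A$ requires that every unbounded sequence $\Xi$ have a subsequence $|\xi_n|\to\infty$ such that, for suitable $H_n\in\R^N$, the potentials $A(\cdot+\xi_n)+H_n$ are locally uniformly bounded and converge pointwise to some $A_\Xi$. It forces $A$ to grow at most linearly. The same theorem also solves the problem restricted to radial functions, which needs no condition at infinity and is not considered here.

This theory has been extended to the massive operator in \cite{BD}. A quasilinear version is developed in \cite{BB}, and problems with an electric potential are treated, for instance, in \cite{AD}. For the local operator $-(\nabla-\iu A)^2$, constant fields were treated by Esteban and Lions \cite{EL}, periodic ones by Arioli and Szulkin \cite{AS}, and bounded ones, under further conditions, in \cite{DT,ST}. We know of no existence result for $\M_A$ that goes beyond (a) and (b).

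\smallskip
Throughout the paper, \emph{$A$ is only assumed to be Borel measurable and locally bounded}. The operator $(-\Delta)^s_A$ is not covariant under general changes of gauge (see \cite{I}). It is covariant under the finite dimensional space
\[
\G:=\{\nabla q:\ q\text{ real polynomial},\ \deg q\le2\}=\{x\mapsto Sx+b:\ S=S^T,\ b\in\R^N\},
\]
and our results show that compactness is governed by the distance of $A$ from $\G$. For a nonempty open set $\Omega$, and for $\Omega_R:=\{|x|>R\}$, let
\[
\M_A(\Omega):=\inf\big\{\|u\|^2_{s,A}:\ u\in C_c^\infty(\Omega,\C),\ \|u\|_{L^p}=1\big\},\qquad
\M_A^\infty:=\lim_{R\to\infty}\M_A(\Omega_R)\in[\M_A,\infty].
\]

\begin{definition}
Let $\mathcal P_d$ be the space of polynomial maps $\R^N\to\R^N$ of degree at most $d$. The potential $A$ satisfies condition $\mathscr P$ if, for some $d$,
\[
\sup_{\xi\in\R^N}\ \inf_{P\in\mathcal P_d}\|A-P\|_{L^\infty(B_1(\xi))}<\infty .
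\]
For any $A$, we denote by $\K(A)$ the set of weak$^*$ limits in $L^\infty(\R^{2N})$ of sequences $\omega_{A_n}$, where
\begin{equation}\label{An}
A_n=A(\cdot+\xi_n)-g_n,\qquad |\xi_n|\to\infty,\qquad g_n\in\G,\qquad \{A_n\}\text{ is bounded in }L^\infty_\loc .
\end{equation}
\end{definition}

Condition $\mathscr P$ holds for polynomials, for bounded potentials, for potentials having bounded derivatives of some fixed order, and for sums of these. It is also implied by $\mathscr A$. Each $k\in\K(A)$ defines a limit problem $\M_k$, see Section~\ref{setting}, which is just $\M_{A'}$ when $k=\omega_{A'}$. For a polynomial map $P$ we consider the linear space $W_P:=\{\xi\in\R^N:(\xi\cdot\nabla)P\in\G\}$.

\begin{theorem}[Subcritical case]\label{main}
Let $2<p<2^*$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $A$ is a polynomial, then $\M_A$ has a solution. The same holds if $A=P+a$, where $P$ is a polynomial and $a$ is bounded and periodic with respect to a lattice that spans $W_P$.
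\item For every $A$, all minimizing sequences for $\M_A$ are relatively compact in $H^s_A$ if and only if $\M_A<\M_A^\infty$. In that case $\M_A$ has a solution.
\item If $A$ satisfies $\mathscr P$, then $\M_A^\infty=\min_{k\in\K(A)}\M_k$, where $\min\emptyset=\infty$. If $\K(A)\ne\emptyset$, the minimum is reached at some $k$ for which $\M_k$ has a solution.
\item If $\int_{B_R}|A(x+\xi_n)-g_n(x)|^{2s}dx\to0$ for some $\xi_n\in\R^N$, $g_n\in\G$ and every $R$, then $\M_A=\M_0$, and $\M_A$ has a solution if and only if $A\in\G$.
\end{enumerate}
\end{theorem}

Part (i) extends (a) to all degrees, with no strict inequality to check. It includes linear plus periodic potentials, and if $W_P=\{0\}$ it allows any bounded $a$. Parts (ii) and (iii) contain (b), see Remark~\ref{contains}. Part (iv) applies whenever $A$ has a limit at infinity.

The next result needs no condition on $A$. It compares the magnetic problem with the \emph{scalar} quantities
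\begin{align*}
\Ss_A(\Omega)&:=\inf\Big\{\|f\|_{s,0}^2+\int|A-g|^{2s}f^2dx:\ g\in\G,\ f\in C_c^\infty(\Omega,\R),\ \|f\|_{L^p}=1\Big\},\\
\lambda_A(\xi)&:=\inf\Big\{[f]_{s,0}^2+\int|A-g|^{2s}f^2dx:\ g\in\G,\ f\in C_c^\infty(B_1(\xi),\R),\ \|f\|_{L^2}=1\Big\}.
\end{align*}

\begin{theorem}[Reduction to a scalar problem]\label{scalar}
Let $2\le p<2^*$. There is $C_*=C_*(N,s,p)$ such that, for every $A$ and every nonempty open set $\Omega$,
\begin{equation}\label{twosided}
C_*^{-1}\Ss_A(\Omega)\le\M_A(\Omega)\le C_*\Ss_A(\Omega).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item the embedding $H^s_A\hookrightarrow L^p(\R^N,\C)$ is compact;
\item $\M_A^\infty=\infty$;
\item $\lambda_A(\xi)\to\infty$ as $|\xi|\to\infty$.
\end{enumerate}
\end{theorem}

Hence, for $p>2$, the problem $\M_A$ has a solution whenever $\lim_R\Ss_A(\Omega_R)>C_*^2\Ss_A(\R^N)$, and in particular whenever $\lambda_A(\xi)\to\infty$. For $p=2$ we get a necessary and sufficient condition for $(-\Delta)^s_A$ to have discrete spectrum.

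Finally, let $D^s_A$ be the completion of $C_c^\infty(\R^N,\C)$ for $[\,\cdot\,]_{s,A}$, and let
\[
\M_A^c:=\inf\big\{[u]_{s,A}^2:\ u\in D^s_A,\ \|u\|_{L^{2^*}}=1\big\}.
\]
In \cite[Theorem 1.3]{DS} the modulus of a possible minimizer is identified, and minimizers of constant phase are excluded under a condition on $A$. We settle the question of existence.

\begin{theorem}[Critical case]\label{critical}
The problem $\M_A^c$ has a solution if and only if $A=\nabla q\in\G$. The solutions are then the functions
\[
e^{\iu(q(x)+\vartheta)}\,d_{N,s}\Big(\frac{\eps}{\eps^2+|x-z|^2}\Big)^{\frac{N-2s}{2}},\qquad \vartheta\in\R,\quad \eps>0,\quad z\in\R^N,
\]
where $d_{N,s}$ normalizes the $L^{2^*}$ norm.
\end{theorem}

We point out two limits of these results. When $\mathscr P$ fails, the formula in Theorem~\ref{main}(iii) can be false (Remark~\ref{examples}), and we evaluate $\M_A^\infty$ only up to the factor $C_*$. When $\M_A=\M_A^\infty$, both existence and nonexistence occur, by (i) and (iv), and we do not decide between them for every $A$.

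The threshold $\M_A^\infty$ goes back to Persson \cite{P}, and Theorem~\ref{main}(ii) is the usual concentration-compactness argument of Lions \cite{L}. The new point is to control translates of $A$ that do not stay bounded. Proposition~\ref{rigidity} shows that, if $\omega_A(x,y)$ is close to $w(x)\overline{w(y)}$ for some measurable phase $w$, then $A$ is close to $\G$. It is a quantitative version of the mean value characterization of quadratic polynomials \cite{Ac}. Its proof uses the stability of Cauchy's equation, following ideas of Hyers \cite{H} and Christ \cite{C}; see also \cite{ET}. For the local operator, two-sided spectral bounds obtained by optimizing over all gauges are due to Kondratiev, Maz'ya and Shubin \cite{KMS}, and the essential spectrum was described through limit fields by Helffer and Mohamed \cite{HM}. In Theorem~\ref{scalar} finitely many gauge parameters suffice, and a curl-free potential such as $\nabla|x|^4$ can produce a compact embedding.

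Section~\ref{setting} describes the function spaces. Section~\ref{prelim} contains the rigidity estimate and its consequences. The three theorems are proved in Section~\ref{existence}.

\medskip\noindent
{\bf Notations.} $B_r(z)$ is the open ball with center $z$ and radius $r$, and $B_r=B_r(0)$. For a ball or a cube $B$, $tB$ is its concentric dilate. We write $\fint$ for a mean value and $|E|$ for the Lebesgue measure of $E$. We set $\tr a:=\min\{1,|a|\}$, so that $\tr{a+b}\le\tr a+\tr b$. Potentials that agree a.e.\ are identified. The letters $c,C$ denote positive constants that may change from line to line.

\section{Functional setting}\label{setting}

We use the following standard facts. First, $H^s(\R^N)\hookrightarrow L^p$ for $2\le p\le2^*$, and $H^s(B_R)\hookrightarrow L^p(B_R)$ is compact for $p<2^*$. Next, on a cube $Q$ of side $r$,
\begin{equation}\label{sobolev}
\|f\|^2_{L^p(Q)}\le Cr^{\kappa}\Big(\int_{Q\times Q}|f(x)-f(y)|^2d\mu+r^{-2s}\|f\|^2_{L^2(Q)}\Big),\qquad \kappa:=2s-N\Big(1-\frac2p\Big),
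\end{equation}
and $\kappa>0$ for $p<2^*$ (see \cite{DPV}). Finally, there is the vanishing lemma \cite[Lemma 2.3]{DSS}: if $\{f_n\}$ is bounded in $H^s(\R^N)$ and $\sup_\xi\int_{B_1(\xi)}|f_n|^2dx\to0$, then $f_n\to0$ in $L^p$ for $2<p<2^*$.

A \emph{phase kernel} is a measurable function $k:\R^{2N}\to\C$ such that $|k|\le1$, $k(y,x)=\overline{k(x,y)}$ and, for every $R>0$,
\begin{equation}\label{kernel}
1-\Re k(x,y)\le C_R|x-y|^2\quad\text{a.e.\ in }B_R\times B_R .
\end{equation}
The function $\omega_A$ is a phase kernel, with $C_R=\frac12\|A\|^2_{L^\infty(B_R)}$. We set
\begin{align*}
D_ku(x,y)&:=|u(x)|^2+|u(y)|^2-2\Re\big(k(x,y)u(y)\overline{u(x)}\big)\\
&\phantom{:}=|u(x)-k(x,y)u(y)|^2+(1-|k(x,y)|^2)|u(y)|^2,
\end{align*}
and $\|u\|^2_{s,k}:=\|u\|_{L^2}^2+\int D_ku\,d\mu$. By Fatou's lemma, $H^s_k:=\{u:\|u\|_{s,k}<\infty\}$ is a Hilbert space. We define
\[
\M_k:=\inf\big\{\|u\|^2_{s,k}:\ u\in H^s_k,\ \|u\|_{L^p}=1\big\}.
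\]
When $k=\omega_A$ we write the subscript $A$; this agrees with the Introduction by Lemma~\ref{cut}. The next three lemmas are variants of results in \cite{DS,BB}.

\begin{lemma}[Diamagnetic inequality and local embedding]\label{local}
We have $\big||u(x)|-|u(y)|\big|^2\le D_ku(x,y)$. Moreover $\|u\|_{H^s(B_R)}\le C\|u\|_{s,k}$, and the norms $\|\cdot\|_{s,k}$ and $\|\cdot\|_{s,0}$ are equivalent on functions supported in $B_R$. The constants depend only on $N,s,R$ and the constant $C_{R+1}$ in \eqref{kernel}.
\end{lemma}

\begin{proof}
The first claim follows from $|k|\le1$. Both $|1-k|^2$ and $1-|k|^2$ are at most $2(1-\Re k)$, so
\begin{equation}\label{compare}
\begin{aligned}
D_ku&\le2|u(x)-u(y)|^2+6(1-\Re k)|u(y)|^2,\\
|u(x)-u(y)|^2&\le2D_ku+4(1-\Re k)|u(y)|^2 .
\end{aligned}
\end{equation}
For $y\in B_R$ we have $1-\Re k\le C\tr{x-y}^2$. Integrating gives the other claims.
\end{proof}

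In particular $H^s_k\hookrightarrow L^p$ for $2\le p\le2^*$, and $\M_k\ge\M_0>0$. Fix smooth functions $\chi,\eta\ge0$ with $\chi^2+\eta^2=1$, $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. Let $\chi_R=\chi(\cdot/R)$ and $\eta_R=\eta(\cdot/R)$.

\begin{lemma}[Cut-off and density]\label{cut}
For $u\in H^s_k$, and with $C$ independent of $k$,
\[
\Big|\|\chi_Ru\|^2_{s,k}+\|\eta_Ru\|^2_{s,k}-\|u\|^2_{s,k}\Big|\le CR^{-2s}\|u\|^2_{L^2}.
\]
The space $C_c^\infty(\R^N,\C)$ is dense in $H^s_k$. If $u\in H^s_A$ vanishes on $B_{2R}$, then $\|u\|_{s,A}^2\ge\M_A(\Omega_R)\|u\|_{L^p}^2$.
\end{lemma}

\begin{proof}
We have
\[
D_k(\chi_Ru)+D_k(\eta_Ru)-D_ku=\big(|\chi_R(x)-\chi_R(y)|^2+|\eta_R(x)-\eta_R(y)|^2\big)\Re\big(k\,u(y)\overline{u(x)}\big).
\]
The modulus of the right-hand side is at most $C\tr{(x-y)/R}^2(|u(x)|^2+|u(y)|^2)$, which gives the estimate. As $R\to\infty$, it follows that $\limsup\|\chi_Ru\|_{s,k}\le\|u\|_{s,k}$. Since $\chi_Ru\to u$ in $L^2$, the convergence holds weakly, and hence strongly, in $H^s_k$. Compactly supported functions can be mollified by Lemma~\ref{local}. If $u=0$ on $B_{2R}$, this procedure gives approximations in $C_c^\infty(\Omega_R,\C)$.
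\end{proof}

\begin{lemma}[Gauge invariance]\label{gauge}
If $\xi\in\R^N$, $g=\nabla q\in\G$ and $v=e^{-\iu q}u(\cdot+\xi)$, then $[v]_{s,A(\cdot+\xi)-g}=[u]_{s,A}$.
\end{lemma}

\begin{proof}
This follows from the identity $q(x)-q(y)=(x-y)\cdot\nabla q(\frac{x+y}2)$, valid when $\deg q\le2$.
\end{proof}

\begin{lemma}[Varying potentials]\label{conv}
Let $\varphi\in C_c^\infty(\R^N,\C)$.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $\{A_n\}$ be bounded in $L^\infty_\loc$ and let $\omega_{A_n}\to k$ weakly$^*$. Then $k$ is a phase kernel and $\|\varphi\|_{s,A_n}\to\|\varphi\|_{s,k}$. If $v_n\to v$ in $L^2$, then $\|v\|_{s,k}\le\liminf_n\|v_n\|_{s,A_n}$.
\item If $\int_{B_R}|A_n|^{2s}dx\to0$ for every $R$, then $[\varphi]_{s,A_n}\to[\varphi]_{s,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The conditions defining a phase kernel pass to the weak$^*$ limit. For $\delta>0$, the products $v_n(y)\overline{v_n(x)}$ converge in $L^1(\{|x-y|>\delta\},d\mu)$. Therefore
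\[
\int_{|x-y|>\delta}D_{A_n}v_n\,d\mu\to\int_{|x-y|>\delta}D_kv\,d\mu,
\]
and lower semicontinuity follows as $\delta\to0$. For $v_n=\varphi$, the integral over $\{|x-y|\le\delta\}$ is $O(\delta^{2-2s})$ uniformly in $n$, by \eqref{compare}.

(ii) By scaling,
\begin{equation}\label{twos}
\int_{\R^N}\big|e^{2\iu h\cdot a}-1\big|^2|h|^{-N-2s}dh=C|a|^{2s}\qquad(a\in\R^N).
\end{equation}
Let $\varphi$ be supported in $B_R$. We split the integral at $|x-y|=T$ and use the variables $x=m+h$, $y=m-h$:
\[
\big|[\varphi]_{s,A_n}-[\varphi]_{s,0}\big|^2\le\int|\omega_{A_n}-1|^2|\varphi(y)|^2d\mu\le C\|\varphi\|_{L^\infty}^2\int_{B_{R+T}}|A_n|^{2s}dm+CT^{-2s}\|\varphi\|_{L^2}^2 .
\]
Now let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Preliminary results}\label{prelim}

For a ball $B$ of radius $r$ we measure the distance of $A$ from $\G$ by the number $\beta(B)\in[0,1]$ given by
\[
\beta(B)^2:=\inf_{g\in\G}\fint_B\tr{r(A-g)}^2dx .
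\]
If $\beta(B)<1$, the infimum is attained. Indeed, an unbounded sequence in $\G$ has a subsequence with $|g_n|\to\infty$ a.e., along which the mean tends to $1$.

\begin{lemma}\label{elementary}
There is $c=c(N)>0$ such that, for all $a\in\R^N$, $\vartheta\in\R$, all balls $B$ and all affine maps $F:\R^N\to\R^N$,
\begin{equation}\label{elem}
\fint_{B_1}|e^{\iu(t\cdot a+\vartheta)}-1|^2dt\ge c\tr a^2,\qquad
\fint_B\tr{F(x)}^2dx\ge c\big\langle\sup\nolimits_B|F|\big\rangle^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first mean is at least $2(1-|j(a)|)$, where $j(a)=\fint_{B_1}\cos(t\cdot a)dt$. We have $1-|j(a)|\ge c|a|^2$ near $0$, $|j(a)|<1$ for $a\ne0$, and $j(a)\to0$ at infinity. This proves the first inequality. If $\sigma=\sup_B|F|>0$, then $\tr F\ge\tr\sigma|F|/\sigma$ on $B$. The second inequality thus follows from the equivalence of norms on affine maps.
\end{proof}

\begin{proposition}[Rigidity]\label{rigidity}
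There is $C=C(N)$ such that, for every ball $B$ and every measurable $w:25B\to\C$ with $|w|=1$,
\[
\beta(B)^2\le C\fint_{25B}\fint_{25B}|w(x)-\omega_A(x,y)w(y)|^2dxdy .
\]
\end{proposition}

\begin{proof}
If $B=B_r(z)$, we replace $A$ by $rA(z+r\,\cdot)$ and so reduce to $B=B_1$. Let $E(x,y)=|w(x)-\omega_A(x,y)w(y)|$ and $\eps=\|E\|_{L^2(B_{25}\times B_{25})}$. Since $\beta\le1$, we may assume that $\eps$ is smaller than any given constant depending on $N$. For a closed polygon $x_1,\dots,x_n,x_{n+1}=x_1$ in $B_{25}$, the factors $w$ cancel and we have
\begin{equation}\label{polygon}
\Big|\prod_{i=1}^n\omega_A(x_i,x_{i+1})-1\Big|\le\sum_{i=1}^nE(x_i,x_{i+1}).
\end{equation}
We write $\delta_hA(m)=A(m+h)-A(m)$.

\smallskip\noindent
\emph{Step 1: quadrilaterals with fixed mid-points.} For $m,m'\in B_7$, $h\in B_5$ and $t\in B_1$, consider the points of $B_{25}$
\[
x_1=m+t,\qquad x_2=m-t,\qquad x_3=m+2h+t,\qquad x_4=2m'-m-t .
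\]
The mid-points of the four sides are $m$, $m+h$, $m'+h$ and $m'$, and they do not depend on $t$. The product in \eqref{polygon} equals
\[
\exp\iu\big(2t\cdot(\delta_hA(m')-\delta_hA(m))+\vartheta\big),
\]
where $\vartheta$ does not depend on $t$. Each linear map $(m,m',h,t)\mapsto(x_i,x_{i+1})$ is onto $\R^{2N}$. Hence the integral of $E(x_i,x_{i+1})^2$ over our parameters is at most $C\eps^2$. Integrating first in $t$ and using \eqref{elem}, we get
\[
\int_{B_5}\sigma(h)^2dh\le C\eps^2,\qquad\text{where}\quad\sigma(h)^2:=\int_{B_7\times B_7}\tr{\delta_hA(m)-\delta_hA(m')}^2dmdm' .
\]

\noindent
\emph{Step 2: an almost additive map.} Let $|h|\le4$ and $l\in B_1$. Since $\delta_hA(m)=\delta_lA(m)+\delta_{h-l}A(m+l)$,
\[
\int_{B_6\times B_6}\tr{\delta_hA(m)-\delta_hA(m')}^2dmdm'\le2\sigma(l)^2+2\sigma(h-l)^2 .
\]
Averaging in $l$, we see that the left-hand side is at most $C\eps^2$ for \emph{every} $|h|\le4$. So for each such $h$ there is $m'\in B_6$ such that $\gamma(h):=\delta_hA(m')$ satisfies
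\begin{equation}\label{gamma}
\int_{B_6}\tr{\delta_hA(m)-\gamma(h)}^2dm\le C\eps^2 .
\end{equation}
The map $\gamma$ is bounded because $A$ is locally bounded. Let $h,l,h+l\in\overline{B_4}$. The identity $\delta_{h+l}A(m)=\delta_lA(m)+\delta_hA(m+l)$ for $m\in B_2$, together with \eqref{gamma}, gives $\tr{\gamma(h+l)-\gamma(h)-\gamma(l)}\le C\eps$. As $\eps$ is small, this means that
\begin{equation}\label{additive}
|\gamma(h+l)-\gamma(h)-\gamma(l)|\le\eps':=C\eps .
\end{equation}

\noindent
\emph{Step 3: $A$ is almost affine.} Let $L$ be the linear map that agrees with $\gamma$ at the points $4e_1,\dots,4e_N$. The map $\phi=\gamma-L$ also satisfies \eqref{additive}. Put $\phi_j(t)=\phi(4te_j)$ and $b_j=\sup_{[0,1]}|\phi_j|<\infty$. For $0\le t\le\frac12$,
\[
|\phi_j(t)|\le\tfrac12(|\phi_j(2t)|+\eps')\le\tfrac12(b_j+\eps').
\]
For $\frac12\le t\le1$, since $\phi_j(1)=0$, we have $|\phi_j(t)|\le|\phi_j(1-t)|+\eps'\le\frac12(b_j+3\eps')$. Thus $b_j\le3\eps'$. By \eqref{additive} we also have $|\phi(0)|\le\eps'$ and $|\phi(-h)|\le|\phi(h)|+2\eps'$. Adding one coordinate at a time, we conclude that $|\phi|\le C\eps$ on $\overline{B_4}$.

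We may therefore replace $\gamma(h)$ by $Lh$ in \eqref{gamma}. Integrating in $h$,
\[
\int_{B_2\times B_2}\tr{(A-L)(m)-(A-L)(m')}^2dmdm'\le C\eps^2 .
\]
Choosing $m'$ suitably, we find an affine map $\tilde A(x)=Lx+b$ with
\begin{equation}\label{affine}
\int_{B_2}\tr{A-\tilde A}^2dx\le C\eps^2 .
\end{equation}

\noindent
\emph{Step 4: triangles.} Write $L=S+F$, with $S$ symmetric and $F$ antisymmetric. For $x,y\in B_1$ we have $|\omega_A-\omega_{\tilde A}|(x,y)\le2\tr{(A-\tilde A)(\frac{x+y}2)}$. Moreover
\[
\omega_{\tilde A}(x,y)\,\omega_{\tilde A}(y,z)\,\omega_{\tilde A}(z,x)=e^{\iu(x\cdot F(y-z)+y\cdot Fz)} .
\]
By \eqref{polygon} and \eqref{affine}, this function is within $C\eps$ of $1$ in $L^2(B_1\times B_1\times B_1)$. The first inequality in \eqref{elem}, applied in $x$, gives $\int_{B_1\times B_1}\tr{F(y-z)}^2dydz\le C\eps^2$. The second one, applied in $y$, gives $\tr{\|F\|}\le C\eps$. With $g(x)=Sx+b$, we deduce from \eqref{affine} that $\int_{B_1}\tr{A-g}^2dx\le C\eps^2$.
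\end{proof}

For a ball $B$ of radius $r$ and a function $u$, set
\[
e(B):=r^{-N}\int_{25B\times25B}D_Au(x,y)\,dxdy .
\]

\begin{lemma}[Magnetic Poincar\'e inequality]\label{poincare}
Let $u\in H^s_A$ and $\rho=|u|$, and let $\bar\rho$ be the mean of $\rho$ on $25B$. Then, with $C=C(N)$,
\[
\int_{25B}|\rho-\bar\rho|^2dx+\beta(B)^2\int_{25B}\rho^2dx\le Ce(B).
\]
\end{lemma}

\begin{proof}
The first term is bounded by the diamagnetic inequality. Write $u=\rho w$ with $|w|=1$. Then
\[
\bar\rho\,|w(x)-\omega_A(x,y)w(y)|\le|u(x)-\omega_A(x,y)u(y)|+|\rho(x)-\bar\rho|+|\rho(y)-\bar\rho| ,
\]
so Proposition~\ref{rigidity} gives $\beta(B)^2\bar\rho^2|25B|\le Ce(B)$. To conclude, use $\beta\le1$ and $\int_{25B}\rho^2=\int_{25B}|\rho-\bar\rho|^2+\bar\rho^2|25B|$.
\end{proof}

Our cubes are half-open. For a cube $Q$ of side $\ell_Q$, let $B_Q\supset2Q$ be the concentric ball of radius $r_Q=\sqrt N\ell_Q$, and put
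\[
Q^*:=25B_Q,\qquad I(Q):=\int_{Q^*\times Q^*}D_Au\,d\mu .
\]

\begin{lemma}[Choice of a gauge]\label{choice}
There are $\tau,C>0$, depending only on $N$ and $s$, with the following property. Let $u\in H^s_A$ and let $Q_0$ be a cube of side $r$ such that $u\not\equiv0$ on $Q_0$ and
\[
I(Q_0)\le\tau r^{-2s}\int_{Q_0}|u|^2dx .
\]
Then there are $g\in\G$ and $f\in H^s(\R^N)\setminus\{0\}$ such that $0\le f\le|u|1_{Q_0}$ and
\[
[f]_{s,0}^2+\int|A-g|^{2s}f^2dx\le Cr^{-2s}\int f^2dx .
\]
\end{lemma}

\begin{proof}
Let $\rho=|u|$. By scaling we may assume that $r=1$ and $\int_{Q_0}\rho^2=1$. Below, $Q$ ranges over the dyadic subcubes of $Q_0$, including $Q_0$ itself, and we write $\beta_Q=\beta(B_Q)$ and $e_Q=e(B_Q)$. If $Q'$ is the parent of $Q$, then $B_Q\subset B_{Q'}$ and $Q^*\subset(Q')^*$. A pair $(x,y)$ lies in $Q^*\times Q^*$ for boundedly many $Q$ of each size, and only when $\ell_Q\ge c|x-y|$. Therefore
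\begin{equation}\label{carleson}
\sum_Q\ell_Q^{-2s}e_Q\le CI(Q_0)\le C\tau .
\end{equation}

\noindent
\emph{Step 1: good cubes.} We call $Q$ \emph{good} if $\beta_Q\le\delta$ and \emph{bad} otherwise, where $\delta=\delta(N)\in(0,1)$ is fixed below. For good $Q$, let $g_Q\in\G$ attain $\beta_Q$. If $Q$ and its parent $Q'$ are both good, then $\fint_{B_Q}\tr{r_Q(g_Q-g_{Q'})}^2\le C\delta^2$. For small $\delta$, \eqref{elem} gives $\sup_{B_Q}|g_Q-g_{Q'}|\le C\delta/\ell_Q$. Summing a geometric series, we can fix $\delta$ so that
\begin{equation}\label{chain}
\sup_Q|g_Q-g_{Q_0}|\le\frac1{2\ell_Q}\qquad\text{whenever $Q$ and all its ancestors are good.}
\end{equation}

\noindent
\emph{Step 2: removal of the bad cubes.} By Lemma~\ref{poincare} and \eqref{carleson}, for $\tau$ small,
\begin{equation}\label{bad}
\sum_{Q\text{ bad}}\ell_Q^{-2s}\int_{2Q}\rho^2dx\le C\delta^{-2}\tau\le2^{-N-2}.
\end{equation}
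In particular $Q_0$ is good, and we set $g=g_{Q_0}$. The same lemma shows that $\rho$ is within $C\sqrt\tau$ of a constant in $L^2(Q_0)$. So, for $\tau$ small, $\int_{\frac12Q_0}\rho^2\ge2^{-N-1}$.

Choose Lipschitz functions $\zeta_0$ and $\zeta_Q$ with values in $[0,1]$ as follows. The function $\zeta_0$ equals $1$ on $\frac12Q_0$ and $0$ outside $Q_0$, and $|\nabla\zeta_0|\le C$. The function $\zeta_Q$ equals $0$ on $Q$ and $1$ outside $2Q$, and $|\nabla\zeta_Q|\le C/\ell_Q$. Put
\[
\zeta:=\min\Big\{\zeta_0,\ \inf_{Q\text{ bad}}\zeta_Q\Big\},\qquad f:=\zeta\rho .
\]
By \eqref{bad} we have $2^{-N-2}\le\int f^2\le1$. Moreover
\[
|f(x)-f(y)|^2\le2|\rho(x)-\rho(y)|^2+2\min\{\rho(x),\rho(y)\}^2\Big(|\zeta_0(x)-\zeta_0(y)|^2+\sum_{Q\text{ bad}}|\zeta_Q(x)-\zeta_Q(y)|^2\Big).
\]
The term containing $\zeta_Q$ vanishes unless $x$ or $y$ lies in $2Q$, so its $\mu$-integral is at most $C\ell_Q^{-2s}\int_{2Q}\rho^2$. Similarly, the term containing $\zeta_0$ contributes at most $C$. By \eqref{bad} and the bound on $I(Q_0)$, the $\mu$-integral of $|f(x)-f(y)|^2$ over $Q_0^*\times Q_0^*$ is at most $C$. The remaining pairs contribute at most $C\int f^2$, since $f$ vanishes outside $Q_0$. Hence $[f]^2_{s,0}\le C$.

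\smallskip\noindent
\emph{Step 3: the potential term.} For $j\ge0$ let $F_j=\{f>0,\ |A-g|>2^j\}$. Suppose that a cube $Q$ of side $2^{-j}$ meets $F_j$. Since $f$ vanishes on bad cubes, $Q$ and all its ancestors are good. By \eqref{chain}, $r_Q|A-g_Q|\ge\frac12$ on $F_j\cap Q$, and therefore $|F_j\cap Q|\le4\beta_Q^2|B_Q|$. If $\bar\rho$ is the mean of $\rho$ on $Q^*$, Lemma~\ref{poincare} gives
\[
\int_{F_j\cap Q}\rho^2dx\le2\int_{Q^*}|\rho-\bar\rho|^2dx+2\bar\rho^2|F_j\cap Q|\le Ce_Q .
\]
Thus, by \eqref{carleson},
\[
\int|A-g|^{2s}f^2dx\le\int f^2dx+\sum_{j\ge0}2^{2s(j+1)}\int_{F_j}\rho^2dx\le1+C\sum_Q\ell_Q^{-2s}e_Q\le C.\qedhere
\]
\end{proof}

\begin{lemma}[Bounded gauges]\label{bounded}
Let $A$ satisfy $\mathscr P$, let $\{u_n\}$ be bounded in $H^s_A$, and assume that $\inf_n\int_{B_1(\xi_n)}|u_n|^2dx>0$. Then there are $g_n\in\G$ such that $\{A(\cdot+\xi_n)-g_n\}$ is bounded in $L^\infty_\loc$.
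\end{lemma}

\begin{proof}
We may take $d\ge1$. Choose $P_n\in\mathcal P_d$ with $|A(\cdot+\xi_n)-P_n|\le C$ a.e.\ on $B_1$. The polynomials that approximate $A$ on two unit balls, with centers at distance at most $1$, differ by a bounded amount on a ball of radius $\frac12$. By the equivalence of norms on $\mathcal P_d$ and a chain of such balls, $\{A(\cdot+\xi_n)-P_n\}$ is bounded in $L^\infty_\loc$. So it is enough to show that $\{P_n\}$ is bounded in the quotient space $\mathcal P_d/\G$.

Suppose that it diverges there along a subsequence. For arbitrary $g_n\in\G$, the norms of the polynomials $P_n-g_n$ then tend to infinity. After normalization, any subsequence has a further subsequence converging to a nonzero polynomial, whose zero set is negligible. Along it, $|A(\cdot+\xi_n)-g_n|\to\infty$ a.e. This shows that $\beta(\xi_n+B)\to1$ for every fixed ball $B$. If $B$ has radius $r$, Lemma~\ref{poincare} gives, for large $n$,
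\[
\int_{\xi_n+B}|u_n|^2dx\le Cr^{2s}\int_{(\xi_n+25B)\times(\xi_n+25B)}D_Au_n\,d\mu .
\]
Cover $B_1$ by finitely many balls $B$ of radius $r$ such that the overlap of the balls $25B$ is bounded in terms of $N$. We obtain $\limsup_n\int_{B_1(\xi_n)}|u_n|^2\le Cr^{2s}$ along the subsequence, for every $r>0$. This is a contradiction.
\end{proof}

The last lemma is an elementary case of the fact that orbits of unipotent groups are closed \cite{R}.

\begin{lemma}[Translates of polynomials]\label{orbit}
Let $P\in\mathcal P_d$, $d\ge1$. If $\{P(\cdot+\xi_n)\}$ is bounded in $\mathcal P_d/\G$, then $\sup_n{\rm dist}(\xi_n,W_P)<\infty$.
\end{lemma}

\begin{proof}
We prove a more general statement. Let $T_\xi$, $\xi\in\R^N$, be commuting nilpotent operators on a finite dimensional space $V$, depending linearly on $\xi$. If $\{e^{T_{\xi_n}}v\}$ is bounded, then $\xi_n$ stays at a bounded distance from $W=\{\xi:T_\xi v=0\}$. The lemma is the case $V=\mathcal P_d/\G$, $T_\xi=\xi\cdot\nabla$.

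We use induction on $\dim V$, the case $V=\{0\}$ being trivial. If $V\ne\{0\}$, the common kernel $V_1$ of the operators $T_\xi$ is nontrivial. The inductive hypothesis on $V/V_1$ gives $\xi_n=\xi_n'+\xi_n''$, with $T_{\xi_n'}v\in V_1$ and $\{\xi_n''\}$ bounded. Then
\[
v+T_{\xi_n'}v=e^{T_{\xi_n'}}v=e^{-T_{\xi_n''}}e^{T_{\xi_n}}v
\]
is bounded. The map $\xi\mapsto T_\xi v$ is linear with kernel $W$, so ${\rm dist}(\xi_n',W)$ is bounded.
\end{proof}

\section{Existence of minimizers}\label{existence}

\subsection{Reduction to a scalar problem}

\begin{proof}[Proof of Theorem~\ref{scalar}]
Let $f\in C_c^\infty(\Omega,\R)$ and $g=\nabla q\in\G$. With $x=m+h$ and $y=m-h$,
\[
|f(x)-\omega_{A-g}(x,y)f(y)|\le|f(m+h)-f(m)|+|f(m)-f(m-h)|+|f(m)|\,\big|e^{2\iu h\cdot(A-g)(m)}-1\big| .
\]
By Lemma~\ref{gauge} and \eqref{twos},
\begin{equation}\label{upper}
[e^{\iu q}f]^2_{s,A}=[f]^2_{s,A-g}\le C\Big([f]_{s,0}^2+\int|A-g|^{2s}f^2dx\Big).
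\end{equation}
This proves the upper bound in \eqref{twosided}.

For the lower bound, let $u\in C_c^\infty(\Omega,\C)$ with $\|u\|_{L^p}=1$, and put $E=\|u\|^2_{s,A}\ge\M_0$. Define $r$ by $Er^\kappa=t$, where $t=t(N,s,p)$ is a small constant; in particular we may assume $r\le1/\sqrt N$. Tile $\R^N$ with cubes $Q$ of side $r$. The balls $Q^*$ have bounded overlap and $p\ge2$, so
\[
\sum_QI(Q)\le CE=CE\sum_Q\|u\|^p_{L^p(Q)}\le CE\sum_Q\|u\|^2_{L^p(Q)} .
\]
Hence there is a cube $Q$ on which $u\not\equiv0$ and $I(Q)\le CE\|u\|^2_{L^p(Q)}$. By \eqref{sobolev}, applied to $|u|$,
\[
I(Q)\le Ct\Big(I(Q)+r^{-2s}\int_Q|u|^2dx\Big).
\]
If $t$ is small enough, Lemma~\ref{choice} applies to $Q$. It gives $g\in\G$ and $f\ne0$, supported in $\overline Q\cap{\rm supp}\,u$, such that
\begin{equation}\label{lower}
\|f\|^2_{s,0}+\int|A-g|^{2s}f^2dx\le Cr^{-2s}\|f\|_{L^2}^2\le Cr^{-\kappa}\|f\|^2_{L^p}=\frac Ct\,E\,\|f\|^2_{L^p},
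\end{equation}
where we used H\"older's inequality on $Q$. Mollifying $f$, we obtain $\Ss_A(\Omega)\le CE/t$. This proves \eqref{twosided}.

(i)$\Rightarrow$(iii). Suppose that $\{\lambda_A(\xi_n)\}$ is bounded and $|\xi_n|\to\infty$. By \eqref{upper} there is a bounded sequence in $H^s_A$ whose $n$-th term is supported in $B_1(\xi_n)$ and has unit $L^2$ norm. Its $L^p$ norms are bounded below, so it has no subsequence converging in $L^p$.

(iii)$\Rightarrow$(ii). Suppose that $\M_A^\infty<\infty$. For any $R$, apply the construction above to some $u\in C_c^\infty(\Omega_R,\C)$ with $E\le\M_A^\infty+1$. The center $\xi$ of $Q$ satisfies $|\xi|\ge R-1$ and $\overline Q\subset B_1(\xi)$. The first inequality in \eqref{lower} gives $\lambda_A(\xi)\le C(\M_A^\infty+1)^{2s/\kappa}$, so (iii) fails.

(ii)$\Rightarrow$(i). By Lemma~\ref{cut}, $\|\eta_{2R}u\|^2_{L^p}\le C\|u\|_{s,A}^2/\M_A(\Omega_R)$ for $R\ge1$. So the $L^p$ tails of a bounded sequence are uniformly small. Local compactness follows from Lemma~\ref{local}.
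\end{proof}

\subsection{Subcritical case}

In this subsection $2<p<2^*$.

\subsubsection{General potentials}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Assume that $\M_A<\M_A^\infty$ and let $\{u_n\}$ be a minimizing sequence. Up to a subsequence, $u_n\to u$ weakly in $H^s_A$, in $L^p_\loc$ and a.e. Put $z_n=u_n-u$ and $\vartheta=\|u\|_{L^p}^p$. The Brezis--Lieb lemma \cite{BL} gives $\|z_n\|_{L^p}^p\to1-\vartheta$. Since $z_n\to0$ in $L^p_\loc$, we also have $\|\eta_{2R}z_n\|^p_{L^p}\to1-\vartheta$ for each $R$. By Lemma~\ref{cut},
\[
\M_A=\|u\|^2_{s,A}+\lim_n\|z_n\|^2_{s,A}\ge\M_A\vartheta^{2/p}+\M_A(\Omega_R)(1-\vartheta)^{2/p}-CR^{-2s}.
\]
If $\vartheta<1$, letting $R\to\infty$ gives $\M_A>\M_A(\vartheta^{2/p}+(1-\vartheta)^{2/p})\ge\M_A$, which is absurd. Hence $\vartheta=1$, $u$ is a minimizer and $\|z_n\|_{s,A}\to0$.

Conversely, if $\M_A=\M_A^\infty$, there is a minimizing sequence with $u_n\in C_c^\infty(\Omega_n,\C)$. It has no convergent subsequence.
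\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $k\in\K(A)$ be generated by $\xi_n$ and $g_n=\nabla q_n$ as in \eqref{An}, and let $\varphi\in C_c^\infty(\R^N,\C)$. The supports of the functions $(e^{\iu q_n}\varphi)(\cdot-\xi_n)$ leave every bounded set. By Lemmas~\ref{gauge} and~\ref{conv}, their norms in $H^s_A$ tend to $\|\varphi\|_{s,k}$. By density,
\begin{equation}\label{Mk}
\M_A^\infty\le\M_k<\infty\qquad\text{for all }k\in\K(A).
\end{equation}
This proves the claim when $\M_A^\infty=\infty$, since then $\K(A)=\emptyset$.

Assume now that $\M_A^\infty<\infty$. Take $u_n\in C_c^\infty(\Omega_n,\C)$ with $\|u_n\|_{L^p}=1$ and $\|u_n\|^2_{s,A}\to\M_A^\infty$. We pass to subsequences freely. The vanishing lemma, applied to $|u_n|$, gives points $\xi_n$ with $\int_{B_1(\xi_n)}|u_n|^2\ge c$, and necessarily $|\xi_n|\to\infty$. By Lemma~\ref{bounded} there are $g_n=\nabla q_n$ for which \eqref{An} holds, and we may assume that $\omega_{A_n}\to k\in\K(A)$ weakly$^*$.

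Let $v_n=e^{-\iu q_n}u_n(\cdot+\xi_n)$, so that $\|v_n\|_{s,A_n}=\|u_n\|_{s,A}$. By Lemma~\ref{local}, $v_n\to v\ne0$ in $L^p_\loc$. Put $\vartheta=\|v\|^p_{L^p}\in(0,1]$. For fixed $R$, Lemma~\ref{gauge} gives $\|\eta_Rv_n\|^2_{s,A_n}\ge\M_A(\Omega_n)\|\eta_Rv_n\|^2_{L^p}$, while
\[
\|\eta_Rv_n\|^p_{L^p}=1-\int(1-\eta_R^p)|v_n|^pdx\to1-\int(1-\eta_R^p)|v|^pdx\ge1-\vartheta .
\]
Since $\chi_Rv_n\to\chi_Rv$ in $L^2$, Lemmas~\ref{cut} and~\ref{conv} yield
\[
\M_A^\infty\ge\|\chi_Rv\|^2_{s,k}+\M_A^\infty(1-\vartheta)^{2/p}-CR^{-2s}.
\]
Let $R\to\infty$. By Fatou's lemma and \eqref{Mk},
\[
\M_A^\infty\ge\|v\|^2_{s,k}+\M_A^\infty(1-\vartheta)^{2/p}\ge\M_A^\infty\big(\vartheta^{2/p}+(1-\vartheta)^{2/p}\big).
\]
As $p>2$ and $\vartheta>0$, this forces $\vartheta=1$. Then $\M_k\le\|v\|^2_{s,k}\le\M_A^\infty\le\M_k$. So $\M_k=\M_A^\infty$, and $v$ is a solution of $\M_k$.
\end{proof}

\begin{remark}\label{contains}
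Let $A$ satisfy $\mathscr A$. The oscillation of $A$ on $B_1(\xi_n)$ cannot tend to infinity along any sequence, so $\mathscr P$ holds with $d=0$. Let $k\in\K(A)$ be generated by $\xi_n$ and $g_n$. Along a subsequence, $A(\cdot+\xi_n)+H_n\to A_\Xi$ pointwise and locally boundedly. Then $\{g_n+H_n\}$ is bounded in $\G$, and we may assume that it converges to some $g$. Thus $k=\omega_{A_\Xi-g}$ and $\M_k=\M_{A_\Xi}$. Conversely, each $\omega_{A_\Xi}$ belongs to $\K(A)$. Therefore $\M_A^\infty=\inf_\Xi\M_{A_\Xi}$, and result (b) of \cite{DS} is a special case of Theorem~\ref{main}(ii).
\end{remark}

\subsubsection{Polynomial potentials}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $A=P+a$, where $a$ is bounded and periodic with respect to a lattice $\Gamma$ that spans $W_P$. The polynomial case is $a=0$. If $\M_A<\M_A^\infty$, we conclude by (ii). Otherwise, since $A$ satisfies $\mathscr P$, part (iii) gives $k\in\K(A)$ such that $\M_k$ has a solution. Let $k$ be generated by $\xi_n$ and $g_n$.

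Since $a$ is bounded, \eqref{An} shows that $\{P(\cdot+\xi_n)\}$ is bounded modulo $\G$. By Lemma~\ref{orbit} we can write $\xi_n=\gamma_n+z_n$, with $\gamma_n\in\Gamma$ and, up to a subsequence, $z_n\to z$. The space $\G$ is invariant under derivatives and translations, so Taylor's formula gives $A(\cdot+\gamma_n)-A=P(\cdot+\gamma_n)-P\in\G$. Therefore
\[
A_n=A(\cdot+z_n)-g_n'\qquad\text{for some }g_n'\in\G .
\]
By \eqref{An} the sequence $\{g_n'\}$ is bounded, and we may assume that $g_n'\to g$. Then $A_n\to A(\cdot+z)-g$ in $L^1_\loc$, whence $k=\omega_{A(\cdot+z)-g}$. By Lemma~\ref{gauge}, a solution of $\M_k$ gives a solution of $\M_A$.
\end{proof}

The same argument shows that $\K(A)=\emptyset$ if $W_P=\{0\}$, while $\omega_A\in\K(A)$ otherwise. So, for these potentials, $H^s_A\hookrightarrow L^p$ is compact exactly when $W_P=\{0\}$.

\subsubsection{Nonexistence}

\begin{lemma}[Equality in the diamagnetic inequality]\label{equality}
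Let $u\ne0$ a.e.\ and $[u]_{s,A}=[|u|]_{s,0}<\infty$. Then $A=\nabla q\in\G$ and $u=e^{\iu(q+\vartheta)}|u|$ for some $\vartheta\in\R$.
\end{lemma}

\begin{proof}
Let $w=u/|u|$. Since
\[
D_Au(x,y)-\big||u(x)|-|u(y)|\big|^2=|u(x)||u(y)|\,|w(x)-\omega_A(x,y)w(y)|^2,
\]
we have $w(x)=\omega_A(x,y)w(y)$ a.e. By Proposition~\ref{rigidity}, $\beta(B_R)=0$ for all $R$. So $A$ agrees a.e.\ on each $B_R$ with an element $\nabla q$ of $\G$, which cannot depend on $R$. Then $\omega_A(x,y)=e^{\iu(q(x)-q(y))}$, and $e^{-\iu q}w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Lemmas~\ref{gauge} and~\ref{conv}(ii) give $\M_A\le\M_0$, and the diamagnetic inequality gives the reverse bound. If $u$ solves $\M_A$, then $\rho=|u|$ solves $\M_0$ and $[u]_{s,A}=[\rho]_{s,0}$. The Euler--Lagrange equation for $\rho$ reads $\rho=\M_0\,G*\rho^{p-1}$, where $G$ is the kernel of $((-\Delta)^s+1)^{-1}$. Here $G=\int_0^\infty e^{-t}p_t\,dt$, with $p_t>0$ the $2s$-stable densities. Thus $\rho>0$ a.e., and $A\in\G$ by Lemma~\ref{equality}. The converse follows from (i).
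\end{proof}

\begin{remark}\label{examples}
Consider the curl-free potentials $A(x)=|x|^{\alpha-1}x$, $\alpha>0$, which all satisfy $\mathscr P$.
\begin{itemize}
\item If $\alpha>2$, then $|A(\xi+e)+A(\xi-e)-2A(\xi)|\to\infty$ as $|\xi|\to\infty$, where $e=\xi/|\xi|$. Hence $\K(A)=\emptyset$, the embedding is compact and $\M_A$ has a solution.
\item If $\alpha<2$, then $\nabla A$ is symmetric and $\nabla^2A\to0$ at infinity. By Theorem~\ref{main}(iv), $\M_A$ has a solution only for $\alpha=1$.
\end{itemize}
For $1<\alpha<2$ no limit $A_\Xi$ exists, so the strict inequality in (b) holds trivially, and yet there is no minimizer. Thus assumption $\mathscr A$ cannot simply be deleted from (b).

Nor can $\mathscr P$ be deleted from Theorem~\ref{main}(iii). Take $\varphi\in C_c^\infty(B_1,\R)$ with $\varphi(0)=1$, and
\[
A(x)=\sum_{j\in\mathbb Z^N}|j|\,\varphi\Big(\frac{x-j}{\eps_j}\Big)e_1,\qquad 0<\eps_j\le\tfrac14,\qquad |j|^{2s}\eps_j^N\to0 .
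\]
In \eqref{An} the maps $g_n$ would have to be bounded, because $A$ vanishes between the spikes, whereas the height of the spikes diverges. Hence $\K(A)=\emptyset$. On the other hand, $\M_A^\infty=\M_0$ by Lemma~\ref{conv}(ii).
\end{remark}

\subsection{Critical case}

By the diamagnetic and Sobolev inequalities, the elements of $D^s_A$ are functions in $L^{2^*}$, and $\M_A^c\ge\M_0^c$. We use the classification of Lieb \cite{Li} (see also \cite{CT}): the nonnegative solutions of $\M_0^c$ are exactly the functions $d_{N,s}\big(\eps/(\eps^2+|x-z|^2)\big)^{(N-2s)/2}$.

\begin{proof}[Proof of Theorem~\ref{critical}]
We first recall why $\M_A^c=\M_0^c$, as shown in \cite{DS}. Let $\varphi\in C_c^\infty(\R^N,\C)$ and $\varphi_\sigma=\sigma^{-(N-2s)/2}\varphi(\cdot/\sigma)$. Then $\|\varphi_\sigma\|_{L^{2^*}}=\|\varphi\|_{L^{2^*}}$, and by Lemma~\ref{conv}(ii)
\[
[\varphi_\sigma]_{s,A}=[\varphi]_{s,\sigma A(\sigma\,\cdot)}\to[\varphi]_{s,0}\qquad\text{as }\sigma\to0 .
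\]
Hence $\M_A^c\le\M_0^c$, and equality holds.

Let $u$ solve $\M_A^c$. Then $\M_0^c\le[|u|]^2_{s,0}\le[u]^2_{s,A}=\M_0^c$. So $|u|$ is one of the functions above, and in particular it is positive a.e. Lemma~\ref{equality} shows that $A=\nabla q\in\G$ and that $u$ has the stated form. Conversely, if $A=\nabla q\in\G$, multiplication by $e^{\iu q}$ is an isometry of $D^s_0$ onto $D^s_A$ by Lemma~\ref{gauge}. All the functions in the statement are therefore solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} J. Acz\'el, {\it A mean value property of the derivative of quadratic polynomials---without mean values and derivatives}, Math. Mag. {\bf 58} (1985), 42--45.

\bibitem{AD} V. Ambrosio, P. d'Avenia, {\it Nonlinear fractional magnetic Schr\"odinger equation: existence and multiplicity}, J. Differential Equations {\bf 264} (2018), 3336--3368.

\bibitem{AS} G. Arioli, A. Szulkin, {\it A semilinear Schr\"odinger equation in the presence of a magnetic field}, Arch. Ration. Mech. Anal. {\bf 170} (2003), 277--295.

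\bibitem{BB} L. Baldelli, F. Bernini, {\it Qualitative properties of the fractional magnetic $p$-Laplacian and applications to critical quasilinear problems}, arXiv:2603.06089.

\bibitem{BD} F. Bernini, P. d'Avenia, {\it On a fractional magnetic pseudorelativistic operator: properties and applications}, arXiv:2410.22426.

\bibitem{BL} H. Brezis, E.H. Lieb, {\it A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{C} M. Christ, {\it Near-extremizers of Young's inequality for $\R^d$}, arXiv:1112.4875.

\bibitem{CT} A. Cotsiolis, N.K. Tavoularis, {\it Best constants for Sobolev inequalities for higher order fractional derivatives}, J. Math. Anal. Appl. {\bf 295} (2004), 225--236.

\bibitem{DSS} P. d'Avenia, G. Siciliano, M. Squassina, {\it On fractional Choquard equations}, Math. Models Methods Appl. Sci. {\bf 25} (2015), 1447--1476.

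\bibitem{DS} P. d'Avenia, M. Squassina, {\it Ground states for fractional magnetic operators}, ESAIM Control Optim. Calc. Var. {\bf 24} (2018), 1--24.

\bibitem{DT} G. Devillanova, C. Tintarev, {\it Nonlinear Schr\"odinger equation with bounded magnetic field}, arXiv:1911.01657.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, {\it Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. {\bf 136} (2012), 521--573.

\bibitem{ET} T. Eisner, T. Tao, {\it Large values of the Gowers--Host--Kra seminorms}, J. Anal. Math. {\bf 117} (2012), 133--186.

\bibitem{EL} M. Esteban, P.-L. Lions, {\it Stationary solutions of nonlinear Schr\"odinger equations with an external magnetic field}, in Partial differential equations and the calculus of variations, Vol. I, Birkh\"auser, Boston, 1989, 401--449.

\bibitem{HM} B. Helffer, A. Mohamed, {\it Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique}, Ann. Inst. Fourier {\bf 38} (1988), 95--112.

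\bibitem{H} D.H. Hyers, {\it On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. {\bf 27} (1941), 222--224.

\bibitem{I} T. Ichinose, {\it Magnetic relativistic Schr\"odinger operators and imaginary-time path integrals}, Oper. Theory Adv. Appl. {\bf 232}, Birkh\"auser, Basel, 2013, 247--297.

\bibitem{IT} T. Ichinose, H. Tamura, {\it Imaginary-time path integral for a relativistic spinless particle in an electromagnetic field}, Comm. Math. Phys. {\bf 105} (1986), 239--257.

\bibitem{KMS} V. Kondratiev, V. Maz'ya, M. Shubin, {\it Gauge optimization and spectral properties of magnetic Schr\"odinger operators}, Comm. Partial Differential Equations {\bf 34} (2009), 1127--1146.

\bibitem{Li} E.H. Lieb, {\it Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. {\bf 118} (1983), 349--374.

\bibitem{L} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 109--145.

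\bibitem{P} A. Persson, {\it Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator}, Math. Scand. {\bf 8} (1960), 143--153.

\bibitem{R} M. Rosenlicht, {\it On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. {\bf 101} (1961), 211--223.

\bibitem{ST} I. Schindler, C. Tintarev, {\it Existence in the nonlinear Schr\"odinger equation with bounded magnetic field}, arXiv:2111.05362.

\end{thebibliography}

\end{document}
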